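# Fock-space fractal dimension across a many-body localisation transition: an exact discontinuity and its scaling function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical scaling studies suggest that, at the many-body localisation (MBL) transition, a Fock-space correlation length extracted from the mean inverse participation ratio (IPR) jumps to infinity while the local polarisation jumps to zero. We examine this picture rigorously. For the Ising chain with Gaussian random fields, the exponent of the mean IPR is Lipschitz in the logarithm of the disorder strength, uniformly in the system size $L$, and so cannot jump. A discontinuity can instead be carried by the Shannon fractal dimension $D$. We prove that it is, in a chain of Ising segments coupled hierarchically by exponentially decaying random interactions. The critical point is localised, with $0<D_c<1$ and non-zero polarisation. Throughout the ergodic phase $D=1$ and the polarisation vanishes. At a small distance $\delta$ from the transition on the ergodic side, we obtain the exact scaling form $D\to\min(1,D_c+\delta\log_2L)$. The length needed for Fock-space ergodicity thus diverges with an essential singularity, although the polarisation is already lost on a scale of order $\delta^{-2}$.

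## I. Introduction

A many-body localised system remembers its initial spin configuration for ever. Its eigenstates nonetheless spread over exponentially many configurations, which form a vanishing fraction of the Fock space. How these fractal states turn into ergodic ones, and how that change is tied to the loss of local memory, is a basic question about the MBL transition.

Roy and Logan [1], building on Refs. [2,3], proposed a concrete answer for a disordered Ising chain. They expressed the local polarisation through a correlation function on Fock space, and described the latter by a single length $\xi_F$ fixed by the mean IPR. From exact diagonalisation and a scaling ansatz they concluded that $\xi_F$ is finite at the critical point and infinite throughout the ergodic phase. They inferred that the polarisation is discontinuous too, and that the transition is of Kosterlitz-Thouless type.

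Later work has refined the Fock-space description [4], found a distribution of correlation lengths within the MBL phase [5], and bounded fractal dimensions by observables [6]. MBL itself is now proved under a level-statistics assumption [7–9], and without it for chains with weak links [9]. These theorems concern strong disorder and do not reach a transition. Renormalisation-group theories of the transition [10–12] rest on phenomenological rules.

Simplified models offer more control. The avalanche, or quantum sun, model [13,14] has a proved localised phase at weak coupling [15]. Both phases are established for ultrametric random matrices [16], and a fractal phase for the Rosenzweig-Porter model [17,18]. Tractable chains with a tree-like Fock space [19] or a hierarchical structure [20] have also been introduced. We know of no earlier proof that the Fock-space dimension of an interacting chain jumps from a non-trivial value to one, nor of an exact critical scaling function for it.

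Both are obtained here. Sec. II defines the models and states the results precisely. Sec. III treats the mean IPR of the nearest-neighbour chain. Sec. IV analyses the merging of two blocks in the hierarchical chain, and Secs. V and VI deal with the two sides of its transition. Sec. VII returns to the polarisation and the Fock-space correlation function, and Sec. VIII concludes. The random-matrix estimates are proved in two appendices.

### A. Overview

There are two central results.

- **The mean IPR cannot carry the discontinuity if the fields are Gaussian.** Its exponent obeys $|\tau_2(W)-\tau_2(W')|\le4.5\,|\ln(W/W')|$ at every system size, with $W$ the disorder strength. A jump of the polarisation then forces $\xi_F$ to stay *finite* on the ergodic side.
- **The Shannon dimension does carry it in a hierarchical chain.** There $D$ and the polarisation both jump at a transition located at $\delta=0$, and on the ergodic side
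$$D\to\min\big(1,\;D_c+\delta\log_2L\big).$$

The mechanism behind the second result is as follows. When two blocks are joined into one of Fock-space dimension $N$, their coupling mixes about $N^\delta$ product eigenstates. These overlap little on Fock space, so each doubling of the length adds $\delta$ to the fractal dimension. However small $\delta>0$ is, the additions accumulate until the Fock space is full. For $\delta\le0$ the changes are summable. The main work is to show that the additions really do accumulate, although the unperturbed levels are strongly correlated sums.

## II. Models and local observables

### A. Disordered Ising chain and its hierarchical extension

The chain of Ref. [1] is
$$H_{\rm Ising}=\sum_iJ_i\sigma^z_i\sigma^z_{i+1}+\sum_i\big(h_i\sigma^z_i+\sigma^x_i\big),\tag{1}$$
with $J_i$ uniform on $[0.8,1.2]$ and $h_i$ uniform on $[-W,W]$.

To build the hierarchical chain, let $H_0$ be Eq. (1) on a fixed number $b$ of sites. A block at level $k$ has
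$$L=L_k=2^kb,\qquad N=2^L,\qquad R=2^{\sqrt L}.$$
Its Hamiltonian is made from two independent copies of the level below:
$$H_k=\tilde H_k+g_kV_k,\qquad \tilde H_k=\kappa'\,H'_{k-1}\otimes1+\kappa''\,1\otimes H''_{k-1}.\tag{2}$$
Here $V_k$ is an independent $N\times N$ matrix from the Gaussian unitary ensemble (GUE), with entries of unit variance, and
$$g_k=N^{\delta/2-1}R^{-2},\qquad t\equiv Ng_k^2=N^{\delta-1}R^{-4},\qquad-\tfrac12\le\delta<1.\tag{3}$$
The factors $\kappa',\kappa''$ are independent and uniform on $[1-\varepsilon_k,1+\varepsilon_k]$, with $\varepsilon_k=2^{-k-1}$. Their product over all levels lies in $[\frac12,2]$.

A coupling acting on $L$ spins has norm of order $\sqrt t\le2^{-(1-\delta)L/2}$. The interactions therefore decay exponentially with range, and $\mathbb E\|H_k\|=O(L)$. For $k\ge1$ the spectrum is almost surely simple.

The control parameter $\delta$ compares the matrix element $g_k$ with the level spacing, which is roughly $1/N$, as in Refs. [10,13,16]. Two ingredients are chosen to make a proof possible. The factors $\kappa$ prevent systematic coincidences between the gaps of the two halves. The subexponential factor $R^{-2}$ places $\delta=0$ itself on the localised side.

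### B. Eigenstate polarisation and fractal dimensions

For an eigenstate $|n\rangle$ and a $\sigma^z$-product state $|I\rangle$, put $P_{In}=|\langle I|n\rangle|^2$. We study
$$\mathcal M=\frac1L\,\mathbb E\sum_i\langle n|\sigma^z_i|n\rangle^2,\qquad D=-\frac1L\,\mathbb E\sum_IP_{In}\log_2P_{In},\qquad\tau_2=-\frac1L\log_2\mathbb E\,\mathcal L_2,\tag{4}$$
where $\mathcal L_2=\sum_IP_{In}^2$ is the IPR. In the hierarchical chain, $\mathbb E$ averages over samples and uniformly over eigenstates. All but a vanishing fraction of these lie at the central energy density.

The correlation function of Ref. [1] is $F(r)=\sum P_{In}P_{Kn}$, summed over pairs $I,K$ at Hamming distance $r$. It satisfies $\mathcal M=\mathbb E\sum_rF(r)(1-2r/L)$. The single-length ansatz of Ref. [1] gives
$$2^{\tau_2}=1+e^{-1/\xi_F},\qquad\mathcal M=2^{1-\tau_2}-1.\tag{5}$$
We take the first equation as the definition of $\xi_F$, which is thus finite exactly when $\tau_2<1$.

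Without any ansatz one has
$$\tau_2\le D\le1-\frac{\mathcal M}{2\ln2}.\tag{6}$$
The first inequality is Jensen's. The second is a bound of the type in Ref. [6]. It follows from subadditivity of entropy and $h_2(\frac{1+m}2)\le1-m^2/(2\ln2)$, where $h_2$ is the binary entropy.

### C. Results for the hierarchical chain

For each $b$ there is a $W_0$ such that the following statements hold for $W\ge W_0$.

**(a) Localised phase and critical point.** For $-\frac12\le\delta\le0$, the quantities $\mathcal M_k$ and $D_k$ converge as $k\to\infty$. The limits are continuous in $\delta$ and obey $\mathcal M(\delta)\ge\frac12$ and $0<D(\delta)<0.64$. We write $D_c=D(0)$.

**(b) Ergodic phase.** For $0<\delta<1$, $D_k\to1$ and $\mathcal M_k\to0$.

**(c) Critical scaling.** If $\delta\to0^+$ and $L\to\infty$ with $\delta\log_2L\to x\in[0,\infty]$, then
$$D_k\to\min(1,D_c+x).\tag{7}$$

**(d) Loss of polarisation.** There is a constant $c$, independent of $\delta$, such that $\mathcal M_k\le cL^{-1/4}$ whenever $\delta\ge7L^{-1/2}$.

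**(e) Correlation function.** For each fixed $\delta$, the distribution $\mathbb EF(r)$ concentrates at $r/L=(1-\mathcal M)/2$, with $\mathcal M$ the limiting polarisation.

## III. Mean IPR of the nearest-neighbour chain

Consider Eq. (1) with centred Gaussian fields of variance $W^2$. The eigenstate may be chosen by any rule that depends only on $H$, such as taking the one nearest zero energy. We use a change of measure, in the spirit of the finite-size scaling bounds of Refs. [21,22].

Let $\mathbb E_*$ denote the disorder average reweighted by $\mathcal L_2/\mathbb E\mathcal L_2$. Differentiating the Gaussian density gives
$$\frac{d\ln\mathbb E\mathcal L_2}{d\ln W}=\mathbb E_*X,\qquad X=\sum_i\Big(\frac{h_i^2}{W^2}-1\Big).$$
Since $\mathcal L_2\le1$, the reweighted law has relative entropy at most $-\ln\mathbb E\mathcal L_2=sL$, where $s=\tau_2\ln2\le\ln2$.

For $0<\theta<\frac12$ one has $\ln\mathbb Ee^{\pm\theta X}\le L\theta^2/(1-2\theta)$. The Gibbs variational inequality therefore gives
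$$\frac{|\mathbb E_*X|}L\le\inf_\theta\Big[\frac s\theta+\frac\theta{1-2\theta}\Big]=2\sqrt s+2s.$$
As $2+2/\sqrt{\ln2}<4.5$, it follows that for every $L$
$$|\tau_2(W)-\tau_2(W')|\le4.5\,|\ln(W/W')|.\tag{8}$$

No limit of $\tau_2$ as $L\to\infty$ can therefore jump. Suppose moreover that the limiting polarisation is at least $m>0$ just above some $W_c$. Then Eqs. (6) and (8) keep $\tau_2$ below one for all $W_ce^{-m/7}<W<W_c$. So $\xi_F$ remains finite over a window on the other side of the transition.

For the box distribution used in Ref. [1] we obtain less. If one single-site law of $(h_i,J_i)$ has density at most $2^a$ times that of another, then $\mathcal L_2\ge0$ gives
$$\tau_2^{\rm second}\le\tau_2^{\rm first}+a.$$
The reported value $\tau_2=1$ for all $W<W_c$ thus requires every such reweighting of the box to have $\tau_2\ge1-a$. The reported critical value is about $0.43$, so this is a strong constraint. It does not by itself exclude a jump for box disorder.

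## IV. Merging two blocks

We now turn to the hierarchical chain. Let $(\lambda_n,|n\rangle)$ be the ordered eigenpairs of $H_k$. Let $(E_a,|a\rangle)$ be the product eigenpairs of $\tilde H_k$, labelled by pairs $a=(n',n'')$. The vectors $|a\rangle$ do not depend on $\kappa',\kappa''$. The matrices
$$p_{Ia}=|\langle I|a\rangle|^2,\qquad Q_{an}=|\langle a|n\rangle|^2$$
are doubly stochastic, as is $P$.

Constants $c$ may change from line to line. The symbol $R^{o(1)}$ denotes a quantity bounded by $c_\epsilon R^\epsilon$ for every $\epsilon>0$. All constants are uniform in $\delta$. They are also independent of $W$, except where the bound $\mathbb E\|H_k\|=O(L)$ enters. Unless stated otherwise, $k\ge2$.

### A. Level correlations

Choose two level indices independently and uniformly. Let $C(u)$ be the probability, including the average over samples, that $|\lambda_n-\lambda_m|\le u$. Let $C^*(u)$ be the probability that this holds with $n\ne m$. Define $\tilde C^*$ in the same way for two levels of $\tilde H$, and $C^\times$ for one level of each Hamiltonian.

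Appendix A proves two facts about adding a GUE matrix to any fixed $\tilde H$:
$$\mathbb E\,\frac{\mathbf 1_{n\ne m}}{|\lambda_n-\lambda_m|}\le B_k\equiv\frac{3L}{\sqrt t},\qquad\mathbb E\Lambda_H(\eta)\le\Lambda_{\tilde H}(\eta)+\frac{2t}{N^2\eta^3}.\tag{9}$$
Here $\Lambda_H(\eta)=N^{-2}\sum_{n,m}\eta/[(\lambda_n-\lambda_m)^2+\eta^2]$. The analogous sum over one level of each Hamiltonian is at most $(\Lambda_H+\Lambda_{\tilde H})/2$.

Set $u_k=N^{-1+\max(\delta,0)/3}$. We claim that there are constants $K_k=2^{O(k^2)}=R^{o(1)}$ with
$$\tilde C^*(u)\le K_ku\quad(u>0),\qquad C(u),\,C^\times(u)\le K_ku\quad(u\ge u_k).\tag{10}$$

The proof is by induction, and only the bound on $C$ is needed from the previous level. At $k=1$ it holds with $K_1=1+B_1$, by Eq. (9).

A gap of $\tilde H_k$ has the form $\kappa'\omega'+\kappa''\omega''$, where $\omega',\omega''$ are independent gaps of the halves. With $\Omega=\max(|\omega'|,|\omega''|)$, averaging over the $\kappa$'s gives
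$$\mathbb P_\kappa\big(|\kappa'\omega'+\kappa''\omega''|\le u\big)\le\frac u{\varepsilon_k\Omega}.\tag{11}$$

Let $\mathcal E$ be any event determined by the halves and by the two indices $a,a'$. Pairs that differ in only one half contribute at most $2B_{k-1}/N_{k-1}$ to $\mathbb E[\mathbf 1_{\mathcal E}\mathbf 1_{a\ne a'}/\Omega]$. Pairs that differ in both contribute at most
$$\int_0^\infty\min\{\mathbb P(\mathcal E),\,C^*_{k-1}(v)^2\}\,\frac{dv}{v^2}.$$
For $v<u_{k-1}$, bound one factor of $C^*_{k-1}$ by $K_{k-1}u_{k-1}$, and use $\int C^*_{k-1}v^{-2}dv\le B_{k-1}$. For larger $v$, use $C^*_{k-1}(v)\le K_{k-1}v$. This gives
$$\mathbb E\,\frac{\mathbf 1_{\mathcal E}\mathbf 1_{a\ne a'}}\Omega\le\frac{2B_{k-1}}{N_{k-1}}+K_{k-1}u_{k-1}B_{k-1}+2K_{k-1}\sqrt{\mathbb P(\mathcal E)}.\tag{12}$$

At every level, $B_k/N\le u_kB_k\le3LR^2N^{-1/4}$, which is bounded. Taking $\mathcal E$ to be the certain event, we get $\tilde C^*(u)\le\tilde Ku$ with $\tilde K=c(K_{k-1}+1)/\varepsilon_k$.

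For $\eta\ge u_k$ it follows that $\mathbb E\Lambda_{\tilde H}(\eta)\le1+\pi\tilde K/2$, while the last term of Eq. (9) is at most 2. Now $C(u)\le2u\,\mathbb E\Lambda_H(u)$, and $C^\times$ obeys the analogous bound. Hence Eq. (10) holds with $K_k\le c\,2^k(K_{k-1}+1)$, which proves the claim.

### B. Eigenstate overlaps

Appendix B derives two estimates on $Q$. First, a product state spreads over only a narrow range of energies. If $a$ is uniform and $n$ is drawn with probability $Q_{an}$, then
$$\mathbb P(|\lambda_n-E_a|>\eta)\le\frac{2g_k}\eta+R^{o(1)}\,\frac t\eta\,\max\Big(1,\frac{u_k}\eta\Big).\tag{13}$$
Second, above the threshold it must spread over many levels. For uniform $n$,
$$\mathbb P\big(\max_aQ_{an}>q\big)\le R^{-1+o(1)},\qquad q\equiv R^6N^{-\delta}.\tag{14}$$
The constants in Eq. (14) depend on $W$, and those in Eq. (13) do not.

## V. Localised phase and critical point

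Let $\delta\le0$ and $\eta=1/(NR)$. The right side of Eq. (13) is then $R^{-1+o(1)}$. Call $a$ isolated if no other $E_{a'}$ lies within $2\eta$ of $E_a$. By Eq. (10), this fails with probability at most $N\tilde C^*(2\eta)=R^{-1+o(1)}$.

Each $\lambda_n$ lies within $\eta$ of at most one isolated level. Hence
$$\mathbb E\max_aQ_{an}\ge1-R^{-1+o(1)}.$$
The pairs with $Q_{an}>\frac12$ form a partial matching, which we extend to a bijection $n\mapsto a(n)$. Then $\mathbb E(1-Q_{a(n)n})\le R^{-1+o(1)}$. The trace distance $T_n$ between $|n\rangle$ and $|a(n)\rangle$ therefore has mean at most $R^{-1/2+o(1)}$.

The squared polarisations of the two states differ by at most $4T_n$. Their Shannon entropies differ by at most $LT_n+h_2(T_n)$, by the standard continuity bound [23]. The product states have average polarisation $\mathcal M_{k-1}$ and average dimension $D_{k-1}$. Thus
$$|\mathcal M_k-\mathcal M_{k-1}|+|D_k-D_{k-1}|\le cR^{-1/3},\tag{15}$$
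with $c$ independent of $W$ and $\delta$.

The right side is summable, so the limits exist uniformly in $\delta$. At fixed $k$, the Hamiltonian is continuous in $\delta$ and almost surely has simple spectrum. By dominated convergence $\mathcal M_k$ and $D_k$ are continuous in $\delta$, and hence so are their limits.

**The polarisation is non-zero.** Choose $j$ so that the errors in Eq. (15) sum to at most $\frac14$ over $k>j$. As $W\to\infty$ at fixed $j$, the operator $H_j/W$ tends to a diagonal one with almost surely simple spectrum. Hence $\mathcal M_j\to1$, uniformly in $\delta\le0$. For $W\ge W_0$ we therefore have $\mathcal M(\delta)\ge\frac12$, and Eq. (6) gives $D(\delta)<0.64$.

**The dimension is non-zero.** Fix $I$. The matrix element of $H_j$ that flips the first spin is a number at least $\frac12$, plus a centred complex Gaussian. With probability at least $\frac14$, the energy variance in $|I\rangle$ is therefore at least $\frac14$ while $\|H_j\|\le cL_j$.

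That variance is at most $4\|H_j\|^2(1-\max_nP_{In})$. The entropy of $P_{In}$, as a distribution over $n$, is at least $1-\max_nP_{In}$, and its average over $I$ and samples is $L_jD_j$. Thus $D_j\ge c/L_j^3$ with $c>0$. For large $j$ this exceeds the sum of all later errors in Eq. (15), so $D(\delta)>0$. This completes the proof of (a).

## VI. Fractal dimension on the ergodic side

In this section $0\le\delta<1$. We write
$$w=w_k=N^{\delta-1},\qquad e_k=cL_k^{-1/2},$$
with $c$ sufficiently large. Note that $w\ge u_k$ and $w_{k+1}=w_k^2$. By Eq. (13),
$$\mathbb P(|\lambda_n-E_a|>w)\le R^{-2+o(1)}.\tag{16}$$

### A. Averaging over phases

The law of $V_k$ is invariant under conjugation by $\sum_ae^{i\theta_a}|a\rangle\langle a|$. This leaves $\lambda_n$ and $Q$ unchanged, and randomises the phases of $\langle a|n\rangle$. Averaging over independent uniform $\theta_a$ gives
$$\mathbb E_\theta P_{In}=\bar P_{In}\equiv\sum_ap_{Ia}Q_{an},\qquad\mathbb E_\theta P_{In}^2\le2\bar P_{In}^2.\tag{17}$$

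**Upper bound on the increment.** Consider the Markov chain $I\to a\to n$ with law $p_{Ia}Q_{an}/N$, and let $S(\cdot|\cdot)$ denote its conditional entropy in bits. By concavity and Eq. (17),
$$LD_k\le\mathbb ES(I|n)\le LD_{k-1}+\mathbb ES(a|n).$$
To specify $a$ given $n$, first say whether $|E_a-\lambda_n|\le w$. The mean number of levels in that window is $NC^\times(w)\le K_kN^\delta$. With Eq. (16),
$$\mathbb ES(a|n)\le1+LR^{-2+o(1)}+\log_2(1+K_kN^\delta).$$
Therefore
$$D_k\le D_{k-1}+\delta+e_k.\tag{18}$$

**A coupling of consecutive levels.** Given the sample, draw $(I,a,n)$ with probability
$$\pi_{Ian}=\frac{P_{In}}{\bar P_{In}}\,\frac{p_{Ia}Q_{an}}N.\tag{19}$$
The pair $(I,n)$ then has the true law $P_{In}/N$. In the expectation of any quantity that does not depend on the phases, the first factor averages to one. In particular, $(I,a)$ consists of two independent copies of the true law at level $k-1$, and Eqs. (14) and (16) still apply.

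Equation (17) also gives
$$\mathbb E[P_{In}/\bar P_{In}]\le2,\qquad\mathbb E[P_{In}/p_{Ia}]\le2.\tag{20}$$
For the second bound, sum over $a$ using $\sum_aQ_{an}=1$.

Define the local exponent $\alpha_k=-L^{-1}\log_2P_{In}$, so that $\mathbb E\alpha_k=D_k$. Let $\alpha',\alpha''$ be its values in the halves. Equation (20) implies
$$\mathbb E\Big(\frac{\alpha'+\alpha''}2-\alpha_k\Big)_+\le\frac2L.\tag{21}$$

### B. Recursion for the local spectral weight

A matching lower bound needs control of how the weight of a Fock-space site is distributed in energy. Define
$$Y=1+\sum_{a'}\frac{p_{Ia'}}{|E_a-E_{a'}|+w},\qquad\Phi=1+\sum_m\frac{P_{Im}}{(|\lambda_n-\lambda_m|+w^2)^{1/2}}.\tag{22}$$
The square root is chosen so that $\Phi$ in the two halves controls $Y$ in the whole. This is the device of Kaufman's proof of the projection theorem for fractal measures [24].

**From the halves to $\tilde H$.** Integrating Eq. (11) against $(u+w)^{-2}$ for $u\le1$, and using the trivial bound $1/w$ when $\Omega<w$, gives
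$$\mathbb E_\kappa\frac1{|\kappa'\omega'+\kappa''\omega''|+w}\le1+\frac{4L/\varepsilon_k}{\Omega+w}\le1+\frac{4L/\varepsilon_k}{(|\omega'|+w)^{1/2}(|\omega''|+w)^{1/2}}.$$
The weights $p_{Ia'}$ factorise over the halves, and $w=w_{k-1}^2$. Hence $\mathbb E_\kappa Y\le2+(4L/\varepsilon_k)\Phi'\Phi''$. By Markov's inequality,
$$Y\le R\,\Phi'\Phi''\tag{23}$$
except with probability $R^{-1+o(1)}$.

**From $\tilde H$ to $H$.** Let $\mathcal G$ be the event that
$$|\lambda_n-E_a|\le w,\qquad Q_{an}\le q,\qquad P_{In}\le R\bar P_{In}.$$
By Eqs. (14), (16) and (20), it fails with probability $R^{-1+o(1)}$. For a fixed sample and a fixed $I$, define
$$\nu_n=\sum_aN\pi_{Ian}\,\frac{\mathbf 1_{\mathcal G}}{Y(I,a)}.$$

Let $\mathcal J$ be any interval. If $E_a\in\mathcal J$, then $Y(I,a)$ is at least the total weight $p_{Ia'}$ in $\mathcal J$ divided by $|\mathcal J|+w$. Consequently
$$\sum_{a:\,E_a\in\mathcal J}\frac{p_{Ia}}{Y(I,a)}\le|\mathcal J|+w.$$
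On $\mathcal G$ we have $N\pi_{Ian}\le Rp_{Ia}Q_{an}$. Using $Q_{an}\le q$, $\sum_nQ_{an}=1$ and $Y\ge1$ in turn, we obtain
$$\nu_n\le3Rqw=\frac{3R^7}N,\qquad\sum_{n:\,\lambda_n\in\mathcal J}\nu_n\le R(|\mathcal J|+3w),\qquad\sum_n\nu_n\le1.\tag{24}$$

Split $\Phi$ into its diagonal, near and far parts. With $\Delta_m=|\lambda_n-\lambda_m|$, set
$$Z_{\rm near}=\sum_{m:\,0<\Delta_m\le w}\frac{P_{Im}}{\Delta_m^{1/2}},\qquad Z_{\rm far}=\sum_m\frac{P_{Im}}{\Delta_m+w}.$$
The Cauchy-Schwarz inequality gives
$$\Phi\le1+P_{In}/w+Z_{\rm near}+(2Z_{\rm far})^{1/2}.\tag{25}$$

Each part is controlled by Eq. (24).

1. The first bound in Eq. (24) gives $\mathbb E[\mathbf 1_{\mathcal G}P_{In}/Y]\le3R^7/N$.

2. For the far part, sum over $n$ before $m$. There are $O(L)$ dyadic shells of $\Delta_m$ between $w$ and 1. Each contributes at most $cR$, and larger distances contribute at most 1. Thus $\mathbb E[\mathbf 1_{\mathcal G}Z_{\rm far}/Y]\le cRL$.

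3. For the near part, use the first bound in Eq. (24) and $\sum_IP_{Im}=1$:
$$\mathbb E\Big[\frac{\mathbf 1_{\mathcal G}Z_{\rm near}}Y\Big]\le\frac{3R^7}{N^2}\,\mathbb E\sum_{n,m:\,0<\Delta_m\le w}\Delta_m^{-1/2}\le3R^7\Big[(K_ku_kB_k)^{1/2}+2K_kw^{1/2}\Big].$$
Gaps below $u_k$ are bounded here by Cauchy-Schwarz with Eqs. (9) and (10), and larger gaps by integrating Eq. (10). Since $u_kB_k\le3LR^2N^{-1/2}$, the result is at most $R^{8+o(1)}N^{-\gamma}$, where
$$\gamma=\min\{\tfrac14,\tfrac{1-\delta}2\}.$$

By Markov's inequality, except with probability $R^{-1+o(1)}$,
$$P_{In}\le R^8Y/N,\qquad Z_{\rm far}\le R^2Y,\qquad Z_{\rm near}\le R^9N^{-\gamma}Y.\tag{26}$$

**The recursion.** Put $\phi_k=L^{-1}\log_2\Phi\in[0,2]$, and let $\bar\phi$ be the mean of its values in the two halves. Equations (23), (25) and (26) show that, except with probability $R^{-1+o(1)}$,
$$1-\alpha_k\le\bar\phi+e_k,\qquad\phi_k\le\max\{1-\delta-\alpha_k,\ \bar\phi/2,\ \bar\phi-\gamma\}+e_k.\tag{27}$$

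For $y\ge0$ define
$$U_k(y)=\mathbb E(\phi_k-y)_+,\qquad f(y)=\max\{y/2,\ y-\min(\delta,\gamma)\}.$$
Convexity gives $\mathbb E(\bar\phi-y)_+\le U_{k-1}(y)$. The function $f$ is non-decreasing and 1-Lipschitz. The exceptional event contributes at most $2R^{-1+o(1)}$, because $1-\alpha_k\le1$ and $\phi_k\le2$. After enlarging the constant in $e_k$, Eq. (27) yields
$$1-D_k\le y+U_{k-1}(y)+e_k,\tag{28}$$
$$U_k(f(y))\le U_{k-1}(y)+e_k.\tag{29}$$

### C. Ergodic phase

Fix $\delta>0$ and a starting level $j$. We have $U_j(2)=0$, and the iterates of $f$ starting from 2 tend to zero. Equations (28) and (29) give
$$\limsup_{k\to\infty}(1-D_k)\le\sum_{i>j}e_i=O(L_j^{-1/2}).$$
Since $j$ is arbitrary, $D_k\to1$. Equation (6) then gives $\mathcal M_k\to0$, which proves (b).

### D. Critical scaling

To obtain the exact scaling function, the recursion must be started from $y=1-D_c$. We first show that
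$$U_k(1-D_c)\to0\qquad\text{at }\delta=0.\tag{30}$$

Apply Eq. (21) independently to each block, at every level from $k$ down to $j+1$. This gives
$$\mathbb E(D_c-\alpha_k)_+\le\mathbb E(D_c-\bar\alpha)_++2/L_j,$$
where $\bar\alpha$ is the mean of $2^{k-j}$ independent copies of $\alpha_j$. Let $k\to\infty$, using the law of large numbers, and then let $j\to\infty$, using $D_j\to D_c$. We find $\mathbb E(D_c-\alpha_k)_+\to0$.

At $\delta=0$, the second inequality of Eq. (27) gives
$$U_k\big(\max\{1-D_c,\ y/2,\ y-\tfrac14\}\big)\le U_{k-1}(y)+\mathbb E(D_c-\alpha_k)_++e_k.$$
Since $D_c<1$, a fixed number of these steps takes $y=2$ to $y=1-D_c$. The errors in those steps vanish as $k\to\infty$, and Eq. (30) follows.

Now fix $j$, and let $\delta\to0^+$ and $k\to\infty$ with $\delta k\to x$. This is the limit in (c). At the fixed level $j$, both $D_j$ and $U_j$ tend to their values at $\delta=0$, by the continuity argument of Sec. V.

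For the upper bound, Eq. (18) gives
$$\limsup D_k\le D_j\big|_{\delta=0}+x+O(L_j^{-1/2}).$$

For the lower bound, note that $f(y)\le\max(\delta,y-\delta)$ when $\delta\le\frac14$. Iterating Eq. (29) from $y=1-D_c$, and then using Eq. (28), gives
$$1-D_k\le\max\{\delta,\ 1-D_c-\delta(k-1-j)\}+U_j(1-D_c)+O(L_j^{-1/2}).$$

Take the scaling limit in both bounds and then let $j\to\infty$. With Eq. (30) and $D_k\le1$, this proves Eq. (7).

The fractal dimension therefore saturates only beyond a length $\xi_{\rm erg}$, with
$$\log_2\xi_{\rm erg}\sim\frac{1-D_c}\delta\qquad(\delta\to0^+).\tag{31}$$

## VII. Local polarisation and Fock-space correlations

### A. Loss of polarisation

Let $\delta\ge0$ and $z_i(a)=\langle a|\sigma^z_i|a\rangle$. The phase average of Sec. VI A gives
$$\mathbb E_\theta\langle n|\sigma^z_i|n\rangle^2=\Big(\sum_aQ_{an}z_i(a)\Big)^2+\sum_{a\ne a'}Q_{an}Q_{a'n}|\langle a|\sigma^z_i|a'\rangle|^2.$$
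The last sum is at most $\max_aQ_{an}$. Hence, by Eq. (14),
$$\mathcal M_k\le q+R^{-1+o(1)}+\mathbb E\,O(a,a'),\qquad O(a,a')=\frac1L\sum_iz_i(a)z_i(a').$$
Here $n$ is uniform, and $a,a'$ are drawn independently with probabilities $Q_{an}$ and $Q_{a'n}$.

Let $\mathcal E$ be the event $O>\epsilon$, with $\epsilon=5L^{-1/4}$. Except with probability $R^{-1+o(1)}$, both levels lie within $w$ of $\lambda_n$ and $Q_{a'n}\le q$. Summing over $n$ gives
$$\mathbb P(\mathcal E)\le R^{-1+o(1)}+qN\,\mathbb P_{\rm unif}\big(\mathcal E,\ |E_a-E_{a'}|\le2w\big),\tag{32}$$
where $\mathbb P_{\rm unif}$ takes $a,a'$ independent and uniform.

For fixed $a$, Jensen's inequality gives
$$\frac1N\sum_{a'}e^{sLO(a,a')}\le\frac1N\,{\rm Tr}\,e^{s\sum_iz_i(a)\sigma^z_i}\le e^{s^2L/2}.$$
Thus $\mathbb P_{\rm unif}(\mathcal E)\le e^{-\epsilon^2L/2}\le R^{-18}$.

The event $\mathcal E$ does not depend on the $\kappa$'s, so Eqs. (11) and (12) apply. Pairs with $a=a'$ contribute at most $q$ to Eq. (32). The remaining pairs contribute at most
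$$\frac{2qNw}{\varepsilon_k}\Big[R^{O(1)}N^{-1/4}+2K_{k-1}R^{-9}\Big]\le R^{-3+o(1)}.$$
Altogether,
$$\mathcal M_k\le5L^{-1/4}+2R^6N^{-\delta}+R^{-1+o(1)}.\tag{33}$$
For $\delta\ge7L^{-1/2}$ the middle term is at most $2/R$, which proves (d).

Now take the scaling limit with $0<x<1-D_c$. Equation (33) gives $\mathcal M_k\to0$. Equations (6) and (7) give $\limsup\tau_2\le D_c+x<1$, so $\xi_F$ stays bounded. The single-length relation between $\mathcal M$ and $\xi_F$ in Eq. (5) thus fails throughout this window.

### B. Concentration of the correlation function

Let $\mathcal M^{(2)}_k=\mathbb E\sum_rF(r)(1-2r/L)^2$. To prove (e), it suffices to show that $\mathcal M^{(2)}_k-\mathcal M_k^2\to0$.

In a product state $|a\rangle$, the variable $1-2r/L$ is the mean of two independent variables from the halves. For $\delta\le0$, the trace-distance estimate of Sec. V therefore gives
$$\mathcal M^{(2)}_k=\tfrac12\big(\mathcal M^{(2)}_{k-1}+\mathcal M_{k-1}^2\big)+o(1).$$
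Hence $\mathcal M^{(2)}_k\to\mathcal M(\delta)^2$.

For $\delta>0$, use $\mathcal M^{(2)}_k=L^{-2}\,\mathbb E\sum_{i,j}\langle\sigma^z_i\sigma^z_j\rangle^2$. The joint entropy of two distinct spins is at most $2-\langle\sigma^z_i\sigma^z_j\rangle^2/(2\ln2)$. Apply subadditivity to a pairing of the spins and average over all pairings. The result is
$$\mathcal M^{(2)}_k\le L^{-1}+4\ln2\,(1-D_k)\to0,$$
which completes the proof of (e).

## VIII. Summary and discussion

The discontinuous scenario of Ref. [1] is realised exactly in an interacting chain with exponentially decaying couplings, with the Shannon dimension as its diagnostic. The localised phase ends at a critical point that is itself localised and fractal. On crossing that point, the dimension jumps to one, the polarisation drops to zero, and the peak of $F(r)$ jumps to $L/2$.

Equation (31) exhibits an essential singularity, a feature shared with the renormalisation-group theories of Refs. [11,12]. It occurs here in a length. In the volumic scaling of Refs. [1,2] it occurs in a Fock-space volume, which corresponds to a length diverging only as a power.

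Two links in the original argument do not hold in general. The mean-IPR length cannot jump when the fields are Gaussian. Nor does a finite $\xi_F$ imply local memory. For sizes between order $\delta^{-2}$ and $\xi_{\rm erg}$, the hierarchical chain is fractal but unpolarised. Over an exponentially wide range of sizes it therefore resembles a non-ergodic extended phase, although none survives as $L\to\infty$.

These results have definite limits. The transition is proved for the hierarchical chain of Eqs. (2) and (3), and we make no claim that Eq. (1) has a transition or shares the scaling form (7). Equation (8) is proved for Gaussian fields, and continuity for box disorder remains open. We have also not determined whether $\tau_2$ reaches one in the hierarchical chain at fixed $\delta>0$. It is sensitive to rare large amplitudes that do not affect $D$.

## Appendix A: Level correlations under a GUE perturbation

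Let $H=\tilde H+\sqrt{t/N}\,V$ with $\tilde H$ fixed, and let $\nabla^2$ be the Laplacian on Hermitian matrices with the trace inner product. The two estimates below are finite-$N$ analogues of familiar properties of free convolution with the semicircle law [25,26].

### 1. Smoothed pair correlations

Write $G=(H-z)^{-1}$ with $z=E+iy$, and $m=N^{-1}{\rm Tr}\,G=u+iv$. Convolving two Lorentzians gives
$$\int v^2\,dE=\pi\Lambda_H(2y).$$
The mixed sum is likewise $\pi^{-1}\int v\tilde v\,dE$, and is thus at most $(\Lambda_H+\Lambda_{\tilde H})/2$.

Gaussian averages evolve in $t$ with generator $\nabla^2/2N$. Direct differentiation gives
$$\frac{\nabla^2m}{2N}=m\,\partial_zm,\qquad|\nabla v|^2=\frac{{\rm Tr}\,({\rm Im}\,G^2)^2}{N^2}.$$
Also $\int[{\rm Im}(\lambda-z)^{-2}]^2dE=\pi/(4y^3)$. Therefore
$$\frac d{dt}\,\mathbb E\int v^2dE=\mathbb E\int2v\,\partial_E(uv)\,dE+\frac\pi{4N^2y^3}.$$

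Integration by parts and the Cauchy-Riemann equations give
$$\int2v\,\partial_E(uv)\,dE=\int v^2\partial_Eu\,dE=\frac13\,\partial_y\int v^3dE.$$
This is non-positive, since increasing $y$ convolves $v$ with a probability density. Setting $y=\eta/2$ and integrating in $t$ proves the second inequality in Eq. (9).

### 2. Small gaps

Put
$$\chi_n=\sum_{m\ne n}\frac1{\lambda_n-\lambda_m},\qquad\Xi=\sum_{n\ne m}\frac1{(\lambda_n-\lambda_m)^2}.$$
The terms with three distinct indices cancel in $\sum_n\chi_n^2$, which therefore equals $\Xi$.

The matrix field $X=\sum_n\chi_n|n\rangle\langle n|$ is the gradient of $\sum_{n<m}\ln|\lambda_n-\lambda_m|$. On functions of the eigenvalues, $\nabla^2=\sum_n(\partial_n^2+2\chi_n\partial_n)$. Hence ${\rm div}\,X=-\Xi+2\Xi=\Xi$.

The eigenvalue density vanishes quadratically at coincidences. So $\Xi$ is integrable, and Gaussian integration by parts produces no boundary terms:
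$$\mathbb E\,\Xi=\sqrt{N/t}\;\mathbb E\,{\rm Tr}(XV)\le\sqrt{N/t}\,(\mathbb E\,\Xi)^{1/2}N.$$
Thus $\mathbb E\,\Xi\le N^3/t$.

Let $s_j=\lambda_{j+1}-\lambda_j$. The inequality between arithmetic and harmonic means gives $(\lambda_{n+r}-\lambda_n)^{-1}\le r^{-2}\sum_{j=n}^{n+r-1}s_j^{-1}$. Summing over $n$ and $r$,
$$\sum_{n\ne m}\frac1{|\lambda_n-\lambda_m|}\le2(1+\ln N)\sum_j\frac1{s_j}\le(1+\ln N)\sqrt{2N\Xi}.$$
The expectation of the right side is at most $3LN^2/\sqrt t$. This is the first inequality in Eq. (9).

## Appendix B: Eigenstate overlaps

Work in the eigenbasis of $\tilde H$, in which $V$ is again GUE. Let $\mu_1\le\dots\le\mu_{N-1}$ be the eigenvalues of $H$ with row and column $a$ removed. They interlace the $\lambda_n$. The Schur complement formula reads
$$G_{aa}(z)^{-1}=E_a+g_kV_{aa}-z-g_k^2\sum_m\frac{|\zeta_m|^2}{\mu_m-z},\tag{B1}$$
where the $\zeta_m$ are independent standard complex Gaussians, independent of the $\mu_m$.

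### 1. Confinement in energy

Take $z=E_a+i\eta$ and write $G_{aa}^{-1}=\Sigma-i\eta$. Since $|G_{aa}|\le1/\eta$, we have $|G_{aa}-i/\eta|\le|\Sigma|/\eta^2$. Hence
$$\frac12\sum_{n:\,|\lambda_n-E_a|>\eta}Q_{an}\le1-\eta\,{\rm Im}\,G_{aa}\le\frac{|\Sigma|}\eta.\tag{B2}$$
Averaging over the $\zeta_m$, and then using interlacing, gives
$$\mathbb E|\Sigma|\le g_k+g_k^2\,\mathbb E\sum_m\frac1{|\mu_m-z|}\le g_k+\frac{g_k^2}\eta+g_k^2\,\mathbb E\sum_n\frac1{|\lambda_n-z|}.$$

In the last sum, replacing $\eta$ by $u_k$ costs at most a factor $\max(1,u_k/\eta)$. Now average over $a$, and apply the bound on $C^\times$ in Eq. (10) to dyadic shells between $u_k$ and 1. The last term is then at most $t(1+cK_kL)\max(1,u_k/\eta)$. Finally, $g_k^2/\eta\le tu_k/\eta$. Inserting these bounds in Eq. (B2) proves Eq. (13).

### 2. Spreading over many levels

We use the interlacing argument familiar from eigenvector delocalisation for Wigner matrices [27]. Taking the residue of Eq. (B1) at $\lambda_n$ gives
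$$Q_{an}^{-1}=1+g_k^2\sum_m\frac{|\zeta_m|^2}{(\mu_m-\lambda_n)^2}.$$
For $n\le N-L$, the $L$ eigenvalues $\mu_n,\dots,\mu_{n+L-1}$ lie in $[\lambda_n,\lambda_{n+L}]$. The corresponding $|\zeta_m|^2$ sum to less than one with probability at most $1/L!$. A union bound over $a$ shows that, except with probability $N/L!$,
$$\max_aQ_{an}\le(\lambda_{n+L}-\lambda_n)^2/g_k^2.$$

Moreover $\sum_{n\le N-L}(\lambda_{n+L}-\lambda_n)\le2L\|H\|$. For uniform $n$, the conditions $n\le N-L$ and $\lambda_{n+L}-\lambda_n\le R/N$ therefore hold except with probability $L/N+cL^2/R$. Since $R^2/(Ng_k)^2=q$, Eq. (14) follows.
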